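\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mn}{\mathrm{min}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\spece}{\spec_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[]{An exact identity behind the large essential spectrum of an indefinite Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $L=-\mathrm{div}\,h\,\mathrm{grad}$ in a bounded three-dimensional domain, where $h$ jumps from $1$ to $-1$ across a smooth surface. Pankrashkin recently proved that a cylindrical piece of this surface creates a half-line of essential spectrum. We give a short proof of his theorem. It rests on an explicit exponential which satisfies the transmission conditions and on which the differential expression acts exactly as multiplication by an almost constant function. Cutting off this exponential gives the required quasimodes.
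\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The purpose of this note is to simplify the proof of the main result of~\cite{pank}, which shows that an indefinite Laplacian in a bounded domain can have unbounded intervals of essential spectrum.

Let $\Omega$ and $\Omega_-$ be bounded smooth domains in $\RR^n$ with $\overline{\Omega_-}\subset\Omega$, and put $\Sigma:=\partial\Omega_-$ and $\Omega_+:=\Omega\setminus\overline{\Omega_-}$. The expression $-\nabla\cdot h\nabla$ with $h=1$ in $\Omega_-$ and $h=-1$ in $\Omega_+$ describes a dielectric in contact with a negative metamaterial at the so-called critical contrast. Write $u_\pm$ for the restrictions of a function $u$ to $\Omega_\pm$, and $\partial_\pm$ for the derivatives along the normals on $\Sigma$ pointing out of $\Omega_\pm$. One associates with this expression the operator
\[
L_\mn(u_-,u_+):=(-\Delta u_-,\Delta u_+)
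\]
in $L^2(\Omega)$, defined on the pairs $(u_-,u_+)\in H^2(\Omega_-)\times H^2(\Omega_+)$ with
\begin{equation}\label{transm}
u_+=0\text{ on }\partial\Omega,\qquad u_-=u_+\text{ on }\Sigma,\qquad \partial_-u_-=\partial_+u_+\text{ on }\Sigma.
\end{equation}
By \cite[Thm.~1]{cpp}, $L_\mn$ is essentially self-adjoint. We denote its closure by $L$.

Behrndt and Krej\v{c}i\v{r}\'{\i}k \cite{bk} found that zero is an eigenvalue of infinite multiplicity for a similar operator on a rectangle. In the smooth setting above, Cacciapuoti, Pankrashkin and Posilicano \cite[Thms.~2 and~3]{cpp} proved that $\spece L=\{0\}$ for $n=2$. For $n\ge3$ they showed that the resolvent is compact if $\Sigma$ is strictly convex, and that $0\in\spece L$ if $\Sigma$ has a flat part. Quasimodes concentrated at the interface were studied for non-critical contrasts: Carvalho and Moitier \cite{cm} constructed them in two dimensions by WKB expansions, see also \cite{cdv}.

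Intervals of essential spectrum were first obtained in \cite{pank}, for $n=3$ and interfaces with a cylindrical part. The proof there, which is the only one we know of, passes to a logarithmic radial variable and expands the coefficients of the operator at the interface. The resulting errors are compensated by correctors containing the second and fourth derivatives of an axial wave packet, and the remainder, which contains derivatives up to order six, is estimated term by term. We will see that a different choice of the exponent makes this expansion unnecessary.

\subsection{Main result}
Let $n=3$, and let $(r,\theta,z)$ be cylindrical coordinates around a line parallel to the $z$-axis, so that $r^2=(x-x_0)^2+(y-y_0)^2$ for some $(x_0,y_0)\in\RR^2$. The following is \cite[Thm.~1]{pank}, together with the convergence rate obtained in its proof.

\begin{theorem}\label{thm1}
Let $0<a<R<b$ and $c<d$. Suppose that the set $\omega:=\{a<r<b,\ c<z<d\}$ is contained in $\Omega$ and that
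\begin{equation}\label{geom}
\Sigma\cap\omega=\omega\cap\{r=R\},\quad
\Omega_-\cap\omega=\omega\cap\{r<R\},\quad
\Omega_+\cap\omega=\omega\cap\{r>R\}.
\end{equation}
Then for every $E\le0$ the functions $u_m$, $m\in\NN$, given explicitly by \eqref{um} below belong to $\dom L\setminus\{0\}$, are supported in $\omega$, and satisfy
\begin{equation}\label{weyl}
\frac{\|(L-E)u_m\|_{L^2(\Omega)}}{\|u_m\|_{L^2(\Omega)}}=\cO(m^{-1/2}),\qquad m\to\infty.
\end{equation}
Consequently, $(-\infty,0]\subset\spece L$.
\end{theorem}

As in \cite{pank}, the opposite orientation gives the other half-line.

\begin{corollary}\label{cor1}
If \eqref{geom} holds with $\Omega_-$ and $\Omega_+$ exchanged, then $[0,\infty)\subset\spece L$. If $\Sigma$ has one cylindrical part of each of the two orientations, then $\spec L=\spece L=\RR$.
\end{corollary}

\begin{proof}
The conditions on $\Sigma$ in \eqref{transm} are symmetric in $\Omega_\pm$. Hence the exchange keeps the functions $u_m$ in $\dom L$ and only reverses the sign of $Lu_m$, so they form a Weyl sequence for $-E$. The second claim follows from the first one and Theorem~\ref{thm1}.
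\end{proof}

The idea of our proof is as follows. Let a radial function $S$ vanish on the cylinder and solve the eikonal equation $|\nabla S|^2=m^2/r^2+k^2$. Then the Laplacian of $U:=e^{-|S|+\rmi m\theta+\rmi kz}$ consists of a single term, which changes sign across $\Sigma$. The operator changes sign there too, so it simply multiplies $U$ by $-\Delta S$, and for $k^2=m|E|$ this factor tends to $E$ uniformly. It only remains to cut off $U$, which costs one linear term in the amplitude and one pointwise estimate.

The scaling $k^2=m|E|$, the use of fixed axial and radial cutoffs, and the idea of correcting the amplitude by terms with a kink on $\Sigma$ are taken from \cite{pank}. The function $S$ is the classical Liouville--Green (Debye) exponent of the modified Bessel functions $I_m(kr)$ and $K_m(kr)$, see \cite[Ch.~10]{olver}, although no property of these functions will be needed. Our contribution is the use of the exact identity \eqref{key} in place of an expansion.

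\section{Proof of Theorem~\protect\ref{thm1}}

\subsection{The exact identity}
Fix $E\le0$ and put
\[
t:=r-R,\qquad \sigma:=\sgn t,
\]
so that $L_\mn$ acts as $\sigma\Delta$ in $\omega\setminus\Sigma$. All derivatives below are taken in $\omega\setminus\Sigma$. The letter $C$ and the symbol $\cO$ refer to bounds that are uniform in $m\in\NN=\{1,2,\dots\}$ and in the point of $\omega$. Suppressing the dependence on $m$, we define
\begin{gather*}
k:=\sqrt{m|E|},\qquad q(r):=\sqrt{1+\frac{|E|r^2}{m}},\qquad S(r):=m\int_R^r\frac{q(\rho)}{\rho}\,\dd\rho,\\
U:=e^{-|S(r)|+\rmi m\theta+\rmi kz}.
\end{gather*}
From $S'=mq/r$ we get
\[
(S')^2=\frac{m^2}{r^2}+k^2,\qquad \frac{(rS')'}{r}=\frac{mq'}{r}=-\frac Eq.
\]
Since $|S|=\sigma S$ and $\Delta=r^{-1}\partial_r r\partial_r+r^{-2}\partial_\theta^2+\partial_z^2$, it follows that
\begin{equation}\label{key}
\sigma\Delta U=\sigma\Big((S')^2-\sigma\frac{(rS')'}{r}-\frac{m^2}{r^2}-k^2\Big)U=\frac Eq\,U.
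\end{equation}
Moreover, $1\le q\le1+C/m$ on $[a,b]$, which gives
\begin{equation}\label{sbound}
\frac mb\le S'\le Cm,\qquad \frac{m|t|}{b}\le|S|\le Cm|t|,\qquad \Big|S'-\frac mR\Big|\le C\big(1+m|t|\big).
\end{equation}
For the last bound we used $S'-m/R=m(q-1)/r-mt/(rR)$.

\subsection{The functions $u_m$}
Choose $\chi\in C_c^\infty(c,d)$ equal to $1$ on a non-empty open interval $J$, and $\eta\in C_c^\infty(a,b)$ equal to $1$ on $[R-\delta,R+\delta]$ for some $\delta>0$. With $D:=\partial_z^2+2\rmi k\partial_z$, set
\begin{equation}\label{um}
u_m:=\eta(r)A\,U,\qquad A:=\chi(z)+|t|\beta(z),\qquad \beta:=\frac{R}{2m}D\chi,
\end{equation}
and extend $u_m$ by zero outside $\omega$. The term $|t|\beta$ will cancel the error $D\chi$ caused by the axial cutoff. As $k=\cO(m^{1/2})$, we have
\begin{equation}\label{abound}
\beta=\cO(m^{-1/2}),\qquad D\beta=\cO(1),\qquad A=\cO(1).
\end{equation}

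The function $u_m$ is continuous, compactly supported in $\omega$, and smooth up to $\Sigma$ from each side. Its one-sided radial derivatives are
\[
\partial_ru_m\big|_{r=R^\pm}=\pm\big(\beta-S'(R)\chi\big)e^{\rmi m\theta+\rmi kz}.
\]
Since $\partial_\pm=\mp\partial_r$, the conditions \eqref{transm} hold. Thus $u_m\in\dom L_\mn\subset\dom L$ and $Lu_m=\sigma\Delta u_m$.

\subsection{Lower bound for the norm}
On the set $\{|t|<\delta/m,\ z\in J\}$ we have $\eta=A=1$, so $|u_m|=e^{-|S|}\ge e^{-C}$ there by \eqref{sbound}. This set has volume $4\pi R\delta|J|/m$, hence
\begin{equation}\label{low}
\|u_m\|^2_{L^2(\Omega)}\ge\frac{1}{Cm}.
\end{equation}

\subsection{Upper bound for the error}
The product rule gives
\[
\Delta(AU)=A\Delta U+\Big(\partial_r^2A+\frac{\partial_rA}{r}-2\sigma S'\partial_rA+DA\Big)U.
\]
We substitute \eqref{key} together with $\partial_rA=\sigma\beta$, $\partial_r^2A=0$ and $DA=2m\beta/R+|t|D\beta$, and obtain
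\[
(\sigma\Delta-E)(AU)=\Big[E\Big(\frac1q-1\Big)A+\frac\beta r+2\sigma\Big(\frac mR-S'\Big)\beta+tD\beta\Big]U.
\]
By $1\le q\le 1+C/m$, \eqref{sbound} and \eqref{abound}, each of the four terms in the square brackets is $\cO\big(m^{-1/2}(1+m|t|)\big)$, while $|U|\le e^{-m|t|/b}$. Therefore
\begin{equation}\label{point}
\big|(\sigma\Delta-E)(AU)\big|\le Cm^{-1/2}e^{-m|t|/(2b)}.
\end{equation}
The radial cutoff contributes the additional term
\[
(L-E)u_m-\eta\,(\sigma\Delta-E)(AU)=\sigma\Big(2\eta'\partial_r(AU)+\Big(\eta''+\frac{\eta'}{r}\Big)AU\Big).
\]
It vanishes for $|t|<\delta$. For $|t|\ge\delta$ its modulus is at most
\[
Cme^{-m|t|/b}\le Cme^{-m\delta/(2b)}e^{-m|t|/(2b)},
\]
so it also obeys the bound in \eqref{point}. Squaring and integrating over $\omega$, we arrive at
\begin{equation}\label{up}
\|(L-E)u_m\|^2_{L^2(\Omega)}\le\frac Cm\int_\RR e^{-m|t|/b}\,\dd t=\cO(m^{-2}).
\end{equation}

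\subsection{Conclusion}
The bounds \eqref{low} and \eqref{up} show that $u_m\ne0$ and that \eqref{weyl} holds. The functions $u_m$ depend on $\theta$ only through the factors $e^{\rmi m\theta}$, so they are mutually orthogonal, and Weyl's criterion gives $E\in\spece L$. As $E\le0$ was arbitrary, the theorem is proved.\qed

\end{document}
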